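\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,esint}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\Cu}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\F}{{\mathtt F}}
\newcommand{\B}{{\mathtt B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Dt}{{\mathrm D}_t}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Partial regularity of viscoelastic flows]
{Partial regularity of incompressible viscoelastic flows with large discontinuous initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
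\keywords{Incompressible viscoelastic fluid, suitable weak solution, partial regularity, large data}
\subjclass[2020]{35B65, 35Q35, 76A10}

\begin{document}

\begin{abstract}
We prove a partial regularity theorem for incompressible viscoelastic flows without stress diffusion in two and three dimensions. The initial data may be large and discontinuous: they are only required to have finite energy and to be smooth on an open set of full measure. We construct a global suitable weak solution and show that every such solution is, at every time, smooth outside a closed set of measure zero. Almost every fluid particle never meets a singularity. The theorem covers the Giesekus, Phan-Thien--Tanner and FENE-P models. In the plane it covers the Oldroyd-B law with any relaxation rate that grows faster than the logarithm of the stress. For the unmodified planar Oldroyd-B and Hookean systems, the same regularity holds if the logarithm of some $L^q$ norm of the stress, $q>1$, is integrable in time. The proof rests on the decay of an excess in thin tubes which follow a particle through the whole time interval.
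\end{abstract}

\maketitle

\section{Introduction}

An incompressible viscoelastic fluid without stress diffusion obeys a system of the form
\begin{equation}\label{e1}
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\Dv\tau(z),\\
\partial_tz+u\cdot\nabla z=\A(z,\nabla u):=\Lambda(z)\nabla u-R(z),\\
\Dv u=0.
\end{cases}
\end{equation}
We work on $\T^d=\R^d/\mathbb Z^d$ with $d=2,3$. Here $u$ is the velocity, $p$ is the pressure, and the internal variable $z$ determines the symmetric elastic stress $\tau$. The gradient $(\nabla u)_{ij}=\partial_ju_i$ lies in the space $\M$ of trace-free matrices. The basic example is the Hookean fluid, in which $z$ is the deformation gradient:
\begin{equation}\label{hooke}
z=\F,\qquad \A(\F,\xi)=\xi\F,\qquad\tau=\F\F^\top .
\end{equation}

In general $z$ takes values in a relatively closed subset $Z$ of an open set $\mathcal O\subset\R^m$. The linear map $\Lambda(z):\M\to\R^m$, the relaxation $R(z)$, the stress $\tau(z)$ and the elastic energy $W(z)$ are smooth functions of $z\in\mathcal O$. We always assume the following.
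\begin{itemize}
\item[(H1)] $W\ge2$ on $Z$, and the sets $Z_L=\{z\in Z:W(z)\le L\}$ are compact. For every integrable $\M$-valued function $M$, a solution of $\dot z=\A(z,M(t))$ which starts in $Z$ stays in $Z$ as long as it exists.
\item[(H2)] $W'(z)\Lambda(z)\xi=\tau(z):\xi$ on $Z\times\M$, and there is a constant $C_0$ such that $\D:=W'R+C_0W\ge W$ on $Z$.
\end{itemize}
For \eqref{hooke} one takes $W=2+\frac12|\F|^2$. By (H2), smooth solutions satisfy
\begin{equation}\label{energy}
\frac d{dt}\int_{\T^d}\Big(\frac{|u|^2}2+W\Big)dx+\int_{\T^d}\big(|\nabla u|^2+\D\big)dx=C_0\int_{\T^d}W\,dx .
\end{equation}
We study the Cauchy problem with data such that
\begin{equation}\label{IC}
\begin{gathered}
u_0\in L^2,\qquad \Dv u_0=0,\qquad z_0:\T^d\to Z,\qquad W(z_0)\in L^1,\\
(u_0,z_0)\text{ is }C^\infty\text{ on an open set of full measure.}
\end{gathered}
\end{equation}
This includes all smooth and all piecewise smooth data, of any size.

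For \eqref{hooke}, global classical solutions near equilibrium were obtained in \cite{LinLZ,CZ,LeiLZ}; see \cite{WXYY} for a recent improvement and further references. Hu and Lin \cite{HL} studied planar weak solutions with small discontinuous data and bounded deformation gradient, as a first step toward the large-data problem. For large data, global weak solutions are known for the corotational Oldroyd model \cite{LM}, the FENE dumbbell model \cite{Ma2}, and the Giesekus, Phan-Thien--Tanner and FENE-P models \cite{Ma1,BLLM,BLM}. Much less is known about regularity. There are continuation criteria \cite{CM,WXYY}, and planar solutions remain smooth when the constitutive law keeps the stress bounded \cite{Ch}. Hynd \cite{Hy} proved an analogue of the Caffarelli--Kohn--Nirenberg theorem \cite{CKN} after adding diffusion to the equation for $\F$. We know of no partial regularity theorem for unbounded stresses without such diffusion.

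The obstacle is that $z$ is never smoothed. Smallness in a parabolic cylinder cannot imply regularity, since the cylinder may contain a singularity created much earlier. Also, the Stokes operator is nonlocal, so a singularity might spread at once through the fluid. We therefore replace parabolic cylinders by tubes
$$\{(t,x):0\le t\le T,\ |x-\gamma(t)|<r\},$$
which always reach back to the initial data, and we let $r\to0$ with $T$ fixed. In such a tube we measure an \textit{excess} $E(t)$, the distance up to time $t$ from a flow with affine velocity and spatially constant stress. Inertia is a small error, because the Reynolds number of the tube is of order $r^2$. Moderate elastic stresses respond to $\nabla u$ through a time integral, and large ones are superlinearly small in $H^{-1}$. Passing to a thinner tube then gives
$$E'(t)\le\tfrac14E(t)+C\int_0^tE(s)\,ds+Cr^2,$$
which can be iterated on an arbitrarily long time interval.

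To control large stresses we assume that
\begin{itemize}
\item[(H3)] $|\tau|^2+W^2=o\big(\vartheta(W)\D\big)$ on $Z$ as $W\to\infty$, where $\vartheta(s)=s/\log s$ if $d=2$, and $\vartheta(s)=s^{2/3}$ if $d=3$.
\end{itemize}
In the following examples $z=\B$ is a positive semidefinite matrix and $\Lambda(\B)\xi=\xi\B+\B\xi^\top$.
\begin{itemize}
\item[(a)] \textit{Giesekus:} $\tau=\B$, $W=2+\frac12\tr\B$, $R=\B-I+\kappa(\B-I)^2$, with $0<\kappa\le1$.
\item[(b)] \textit{FENE-P:} $\mathcal O=\{\tr\B<b\}$, $\tau=b\B/(b-\tr\B)$, $W=2-\frac b2\log(1-\tr\B/b)$, $R=\tau-I$.
\item[(c)] \textit{Oldroyd-B with variable relaxation rate:} $\tau=\B$, $W=2+\frac12\tr\B$, $R=k(\tr\B)(\B-I)$, with $k\ge0$ on $[0,\infty)$. An increasing affine $k$ gives the linear Phan-Thien--Tanner model, a constant $k>0$ gives Oldroyd-B, and $k=0$ gives \eqref{hooke} with $\B=\F\F^\top$.
\end{itemize}
In each case the equation in (H1) has the form $\dot\B=G\B+\B G^\top+\lambda I$ with $\lambda\ge0$, so it preserves $\B\ge0$. In (a) and (b) we have $|\tau|^2+W^2\le C\D$, and (H3) holds in both dimensions. In (c), (H3) says that as $s\to\infty$,
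\begin{equation}\label{rate}
k(s)/\log s\to\infty\quad(d=2),\qquad k(s)/s^{1/3}\to\infty\quad(d=3).
\end{equation}

We now define our solutions. Write $\Dt f=\partial_tf+\Dv(fu)$. On $\T^d$, or on the unit ball $B_1$, set
$$\|f\|_*=\sup\Big\{\int|f||\psi|:\ \|\psi\|_{H^1}\le1\Big\}.$$
We call $(u,z)$ a \textit{suitable weak solution} on $[0,T]$ if the following conditions hold.
\begin{itemize}
\item[(S1)] $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $\Dv u=0$, $z\in Z$ a.e., $W\in L^\infty_tL^1_x$, $\D\in L^1_{t,x}$, and $\big\||\tau|+W\big\|_*\in L^2_t$.
\item[(S2)] $\Dt u-\Delta u+\nabla p=\Dv\tau$, where $p=\Delta^{-1}\Dv\Dv(\tau-u\otimes u)$.
\item[(S3)] $\Dt\beta(z)=\beta'(z)\A(z,\nabla u)$ for all $\beta\in C^1_c(\mathcal O)$.
\item[(S4)] $\Dt\big(\frac12|u|^2+W\big)-\frac12\Delta|u|^2+|\nabla u|^2+W'R\le\Dv(\tau u-pu)$.
\end{itemize}
The last three relations are tested against $C_c^\infty([0,T)\times\T^d)$, with the initial values given by $(u_0,z_0)$. The product $pu$ is defined because $p\in L^2_tH^{-1}_x+L^{3/2}_{t,x}$ and $u\in L^2_tH^1_x\cap L^3_{t,x}$. Under the hypotheses of either theorem below, the last condition in (S1) follows from the others by Lemma \ref{l1}.

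A point of $[0,T]\times\T^d$ is \textit{regular} if it has a relative neighborhood in which $z$ stays in a compact subset of $Z$ and $u$, $z$ and all their spatial derivatives are essentially bounded. The other points form the closed \textit{singular set} $\Sigma$, with time slices $\Sigma_t$. Let $X(t,a)$ be the DiPerna--Lions flow of $u$ \cite{DL,Am}. Thus $X(t,\cdot)$ preserves Lebesgue measure for every $t$, and for a.e.\ $a$ the curve $X(\cdot,a)$ is an absolutely continuous integral curve of $u$ starting at $a$.

\begin{Theorem}\label{mt}
Let $d=2$ or $3$, and assume \textup{(H1)--(H3)} and \eqref{IC}. Then \eqref{e1} has a global solution which is a suitable weak solution on every $[0,T]$. Moreover, every suitable weak solution on $[0,T]$ satisfies
\begin{equation}\label{concl}
X(t,a)\notin\Sigma_t\quad\text{for all }t\in[0,T],\qquad\text{for a.e. }a\in\T^d .
\end{equation}
In particular, for every $t$ the set $\Sigma_t$ is closed and has measure zero.
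\end{Theorem}

The Hookean and Oldroyd-B laws do not satisfy (H3). For them we prove the following.

\begin{Theorem}\label{mt2}
Let $d=2$, and assume \textup{(H1), (H2)}, \eqref{IC} and $|\tau|\le CW$. If a suitable weak solution on $[0,T]$ satisfies
\begin{equation}\label{log}
\int_0^T\log\|W(z(t))\|_{L^q(\T^2)}\,dt<\infty\qquad\text{for some }q>1,
\end{equation}
then \eqref{concl} holds, and $\Sigma_t$ has measure zero for every $t\in[0,T]$.
\end{Theorem}

\begin{Remark}
A planar weak solution of the Hookean system with $u$ in the energy class and $\F$ bounded is suitable. Indeed, (S3) follows from \cite{DL}, and (S4) is an equality since $u\in L^4_{t,x}$. So Theorem \ref{mt2} applies to the periodic version of the class in \cite{HL}. It also applies to a smooth solution at a first singular time $T$. If $\|\F(t)\|_{L^\infty}\le C\exp((T-t)^{-\sigma})$ for some $\sigma<1$, then the solution stays smooth up to time $T$ outside a closed null set.
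\end{Remark}

\begin{Remark}
We have not removed \eqref{log}, so our result for the unmodified Hookean and Oldroyd-B systems is conditional. The logarithms in \eqref{rate} and \eqref{log} have the same origin: the energy flux pairs $W\in L^1$ with $u\in H^1$, and $H^1(\T^2)\not\subset L^\infty$. An $L^3_{\rm loc}$ bound for $\F$ is stated in the preprint \cite{HL2}; we do not use it. Note that \eqref{rate} leaves $k$ free on any bounded interval. The law in Theorem \ref{mt} may therefore be exactly Hookean or Oldroyd-B up to an arbitrarily high stress.
\end{Remark}

\begin{Remark}
For data as in \eqref{IC}, the size of $\Sigma_t$ cannot be improved. In examples (a)--(c), take $u=0$ and $\B=\lambda(t,x)I$, where $\lambda$ solves the relaxation equation pointwise. The pressure absorbs the stress, and $\Sigma_t$ is the singular support of $\lambda(0,\cdot)$, which can be any closed null set. We make no claim about uniqueness, or about whether $\Sigma$ is empty for smooth data.
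\end{Remark}

Several tools are borrowed. Excess decay toward affine maps, with a closed null singular set as its outcome, comes from elliptic theory; see Evans \cite{Ev}. Relative energies go back to Dafermos \cite{Da}. Parabolic cylinders which follow a mollified flow were used by Vasseur \cite{Va} and Yang \cite{Ya}. Our removal of the harmonic pressure serves the same purpose as Wolf's local pressure projection \cite{Wo}.

We prove the regularity estimates for measure-valued limits of approximate solutions. They show that these limits do not oscillate, and so they also give existence. Section 2 contains the local energy estimate (Lemma \ref{l3}). Section 3 proves the decay of the excess (Lemma \ref{l5}). Section 4 turns this decay into pointwise bounds and smoothness. The theorems are proved in Section 5.

\section{Local Energy Estimate}

A \textit{generalized solution} consists of a field $u$ and a measurable family of probability measures on $Z\times\M$, indexed by $(t,x)$. We write $\av f$ for the average of $f(z,\xi)$. We require that $\av\xi=\nabla u$, that $\av{|\xi|^2}\in L^1_{t,x}$, and that (S1)--(S4) hold with each function $f(z,\nabla u)$ replaced by $\av{f(z,\xi)}$. Suitable weak solutions correspond to Dirac measures. By density, test functions may be merely $W^{1,1}$ in time, with values in smooth functions of $x$.

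In Sections 2--4 we fix a generalized solution and put $S=\av\tau$. We assume either (H3), which we call \textit{case I}, or the hypotheses of Theorem \ref{mt2} with $\av W$ in \eqref{log}, which we call \textit{case II}. In both cases $|\tau|^2\le CW\D$, and hence
\begin{equation}\label{stretch}
|\tau||M|\le\tfrac12\D+C|M|^2W\qquad\text{for }M\in\M .
\end{equation}

\begin{Lemma}\label{l1}
The following estimates hold on $B_1$ and on $\T^d$.

\textup{(i)} Let $A\subset Z$ be a Borel set, $\omega(A)=\sup_A(|\tau|^2+W^2)/(\vartheta(W)\D)$, and $a=\int\av{W\one_A}$. Then
$$\big\|\av{(|\tau|+W)\one_A}\big\|_*^2\le C\omega(A)(a+a^{2/3})\int\av{\D\one_A}.$$

\textup{(ii)} If $d=2$ and $q>1$, then
$$\|f\|_*^2\le C\|f\|_{L^1}^{5/3}+C\|f\|_{L^1}^2\log(e+\|f\|_{L^q}).$$
\end{Lemma}

\begin{proof}
Let $\|\psi\|_{H^1}\le1$. By Cauchy--Schwarz, (i) follows from
$$\int\av{\vartheta(W)\one_A}\psi^2\le C(a+a^{2/3}).$$
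For $d=3$ this is H\"older's inequality and $H^1\subset L^6$. For $d=2$, Trudinger's inequality gives $\int e^{c_1\psi^2}\le C$. Treating separately the cases $c_1\psi^2\le4\log W$ and $W<e^{c_1\psi^2/4}$, we find
$$\vartheta(W)\psi^2\le CW+CW^{2/3}e^{c_1\psi^2/3},$$
and H\"older's inequality applies again.

For (ii), let $a=\|f\|_{L^1}>0$. Splitting at $|\psi|=\lambda$ and using Trudinger's inequality gives $\int|f||\psi|\le\lambda a+C\|f\|_{L^q}e^{-c_2\lambda^2}$. Choose $c_2\lambda^2=\log(e+\|f\|_{L^q}/a)$. This number is at most $\log(e+\|f\|_{L^q})+3a^{-1/3}$, and (ii) follows.
\end{proof}

Fix $K\ge4$. A \textit{frame} is a pair $\gamma\in H^1(0,T;\T^d)$, $M\in L^2(0,T;\M)$. It is \textit{admissible at radius} $r\le\frac14$ if $\|M\|_{L^2}\le K$ and if, on $B_r(\gamma(0))$, the data $u_0,z_0$ are $K$-Lipschitz and $W(z_0)\le K$. To such a frame we attach the solution of
\begin{equation}\label{ode}
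\dot{\bar z}=\A(\bar z,M),\qquad\bar z(0)=z_0(\gamma(0)),
\end{equation}
and we write $\bar\tau=\tau(\bar z)$. By (H2) and \eqref{stretch}, $\frac d{dt}W(\bar z)\le C(1+|M|^2)W(\bar z)$. Thus $\bar z$ exists on $[0,T]$ and stays in $Z_{L/2}$ for some $L=L(K,T)\ge2K$. Unless we say otherwise, constants depend only on $K$, $T$, $q$ and the constitutive law.

Choose a smooth $g:\R\to[0,1]$ with $g=1$ on $(-\infty,3L]$ and $g=0$ on $[4L,\infty)$. Choose a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,L]$ and $\Phi'=1$ on $[2L,\infty)$. The relative elastic energy is
$$\eta=\eta(z|\bar z)=g(W(z))|z-\bar z|^2+\Phi(W(z)).$$
The compact set $Z_{L/2}$ has positive distance from $Z\setminus Z_L$. Hence
\begin{equation}\label{eta}
\eta=|z-\bar z|^2\ \text{ if }W\le L,\qquad C^{-1}W\le\eta\le CW\ \text{ if }W>L .
\end{equation}
The function $\beta=\eta-W$ is a polynomial in $\bar z$, and it is constant for $W\ge4L$. So (S3) and \eqref{ode} give
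\begin{equation}\label{beta}
\Dt\av\beta=\av{\mathcal G\beta},\qquad\mathcal G\beta:=\partial_z\beta\,\A(z,\xi)+\partial_{\bar z}\beta\,\A(\bar z,M).
\end{equation}

\begin{Lemma}\label{l2}
For $z\in Z$, $\bar z\in Z_{L/2}$ and $\xi,M\in\M$,
$$\mathcal G\beta-W'R+\tfrac12\D\one_{W>L}\le-\bar\tau:(\xi-M)-\tau:M+\tfrac14|\xi-M|^2+C(1+|M|^2)\eta .$$
\end{Lemma}

\begin{proof}
If $W>4L$, the left side equals $C_0W-\frac12\D$, and the claim follows from \eqref{stretch} and \eqref{eta}.

Let $W\le4L$. By (H2), $\mathcal G\eta=\mathcal G\beta+\tau:\xi-W'R$. It is therefore enough to prove
$$\mathcal G\eta+\tfrac12\D\one_{W>L}-(\tau-\bar\tau):(\xi-M)\le C\eta^{1/2}|\xi-M|+C(1+|M|)\eta .$$
For $W\le L$ this holds because $\mathcal G\eta=2(z-\bar z)\cdot(\A(z,\xi)-\A(\bar z,M))$ and $\Lambda,R,\tau$ are Lipschitz on $Z_L$. For $L<W\le4L$ it holds because all coefficients are bounded and $\eta\ge C^{-1}$.
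\end{proof}

We use the moving variable $y=(x-\gamma(t))/r\in B_1$ and set
$$U=\frac{u-\dot\gamma}r,\qquad v=U-My,\qquad \tilde S=S-\bar\tau,\qquad\varrho=\av{|\tau-\bar\tau|+\eta}.$$
Note that $\nabla_yv=\av\xi-M$. With norms taken over $y\in B_1$, define the excess
\begin{equation}\label{E}
E(t)=\esup_{s<t}\int_{B_1}\av\eta\,dy+\int_0^t\!\!\int_{B_1}\Big(|v|^2+\av{|\xi-M|^2+\D\one_{W>L}}\Big)dy\,ds
\end{equation}
and the quantities
$$V(t)=\int_0^t\|v\|_{L^2}^2ds,\qquad P(t)=\int_0^t\|v\|_{H^1}^2ds,\qquad N(t)^2=\int_0^t\|\varrho\|_*^2\,ds .$$
Thus $V\le P\le E<\infty$. Put $Q=0$ in case I, and
$$Q=\int_0^T\log\big(e+\|\av W\|_{L^q(B_1)}\big)dt$$
in case II. A subscript will indicate the radius when necessary. If a tube of radius $r'$ lies inside one of radius $r$, then
\begin{equation}\label{Q}
Q'\le Q+2T\log(r/r').
\end{equation}

By \eqref{eta}, $\varrho\le C\av\eta^{1/2}+C\av{(|\tau|+W)\one_{W>L}}$ and $\av{W\one_{W>L}}\le C\av\eta$. We estimate the first part of $\varrho$ in $L^2$, and the second by Lemma \ref{l1}. In both cases the result is
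\begin{equation}\label{N}
N(t)^2\le C\Big(\int_0^tE(s)\,ds+E(t)^{5/3}+(1+Q)E(t)^2\Big).
\end{equation}

Finally, fix a radial mollifier $\phi\in C_c^\infty(B_{1/4})$ and let $\phi_r=r^{-d}\phi(\cdot/r)$. Put
$$c=\tfrac14e^{-K\sqrt T},\qquad Y_r(t)=\esup_{s<t}\fint_{B_{cr}(\gamma(s))}|u-\phi_r*u|^2dx .$$
The main estimate of this section needs no smallness.

\begin{Lemma}\label{l3}
For a frame admissible at radius $r$ and for $t\le T$,
$$E_{cr}(t)+Y_r(t)\le C\Big(V_r(t)+N_r(t)P_r(t)^{1/2}+r^2(1+P_r(t))^2\Big).$$
\end{Lemma}

\begin{proof}
{\bf Step One: the relative energy inequality.} Let $h=\phi_r*u$, $w=u-h$ and $\pi=p-\phi_r*p$. The field $h$ is smooth in $x$ and Lipschitz in $t$, and
$$\Dt h=\Delta h-\nabla\phi_r*p+\Dv\phi_r*S-f,\qquad f=\Dv\phi_r*(u\otimes u)-u\cdot\nabla h .$$
Add the identity $\Dt(\frac12|h|^2-u\cdot h)=-h\cdot\Dt u-w\cdot\Dt h$ to (S4), and use (S2). This gives
\begin{multline*}
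\Dt\big(\tfrac12|w|^2+\av W\big)-\tfrac12\Delta|w|^2+\av{|\xi-\nabla h|^2}+\av{W'R}\\
\le\Dv(Sw-\pi w)+S:\nabla h-w\cdot\Dv\phi_r*S+w\cdot f .
\end{multline*}
Next add \eqref{beta} and apply Lemma \ref{l2}. On writing $S=\tilde S+\bar\tau$, the terms containing $\bar\tau$ are $\bar\tau:\nabla w$, $\bar\tau:(\nabla h-M)$ and $-\bar\tau:(\nabla u-M)$. Their sum is zero. Since $|\xi-\nabla h|^2\ge\frac12|\xi-M|^2-|\nabla h-M|^2$, we obtain
\begin{equation}\label{rel}
\begin{split}
&\Dt\big(\tfrac12|w|^2+\av\eta\big)+\tfrac14\av{|\xi-M|^2}+\tfrac12\av{\D\one_{W>L}}\\
&\quad\le\tfrac12\Delta|w|^2+|\nabla h-M|^2+\Dv(\tilde Sw)+\tilde S:(\nabla h-M)\\
&\qquad-w\cdot\Dv\phi_r*\tilde S-\Dv(\pi w)+w\cdot f+C(1+|M|^2)\av\eta .
\end{split}
\end{equation}
The product $\tau:\xi$, which need not be integrable, does not occur in this computation.

{\bf Step Two: localization.} Let $\chi_0\in C_c^\infty(B_{1/2})$ be radial, nonincreasing and equal to $1$ on $B_{1/4}$. Set
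$$\chi(t,y)=\chi_0\Big(y\exp\int_0^t|M|\,ds\Big).$$
Then $\chi=1$ on $B_c$ and $\partial_t\chi+My\cdot\nabla_y\chi\le0$. So the material derivative of $\chi^2$ is at most $v\cdot\nabla_y\chi^2$. We test \eqref{rel} with $r^{-d}\chi^2$ and pass to the variable $y$.

Mollification preserves affine functions. Hence on $B_{3/4}$ we have $w=r\tilde w$ with $\tilde w=v-\phi*v$, and $\nabla_xh-M=\nabla_y\phi*v$. Let
$$\mathcal I(t)=\int\chi^2\big(\tfrac12r^2|\tilde w|^2+\av\eta\big)dy .$$
The first two terms on the right of \eqref{rel} contribute at most $C\|v\|_{L^2}^2$. The three terms with $\tilde S$ contribute at most $C\|\varrho\|_*\|v\|_{H^1}$. The transport of $\chi^2$ contributes at most
$$C\|\varrho\|_*\|v\|_{H^1}+Cr^2\|\chi\tilde w\|_{L^2}\|v\|_{L^4}^2 .$$
The expression $f$ does not change when a constant is subtracted from $u$. Thus $f=r(\Dv_y\phi*(U\otimes U)-U\cdot\nabla_y\phi*U)$, and $w\cdot f$ contributes at most $Cr^2\|\chi\tilde w\|_{L^2}\|U\|_{L^4}^2$.

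{\bf Step Three: the pressure.} Let $\Gamma$ be the fundamental solution of $\Delta$. By the mean value property, $\Gamma-\phi*\Gamma$ vanishes outside $B_{1/4}$. Also,
$$\pi=(\Gamma-\phi*\Gamma)*\Delta_yp,\qquad\Delta_yp=\Dv_y\Dv_y(\tilde S-r^2U\otimes U).$$
So on $B_{3/4}$, $\pi$ is obtained by applying a bounded Fourier multiplier to $\one_{B_1}(\tilde S-r^2U\otimes U)$. Such a multiplier is bounded on $H^{-1}(\R^d)$ and on $L^2(\R^d)$. Therefore
$$\Big|\int\pi\,\tilde w\cdot\nabla_y\chi^2\,dy\Big|\le C\|\varrho\|_*\|v\|_{H^1}+Cr^2\|\chi\tilde w\|_{L^2}\|U\|_{L^4}^2 .$$

Collecting the estimates and using $H^1\subset L^4$, we have in the sense of distributions
\begin{multline*}
\mathcal I'+\tfrac14\int\chi^2\av{|\xi-M|^2+\D\one_{W>L}}\,dy\le C(1+|M|^2)\mathcal I+C\|v\|_{L^2}^2\\
+C\|\varrho\|_*\|v\|_{H^1}+Cr\big(|M|^2+\|v\|_{H^1}^2\big)\mathcal I^{1/2}.
\end{multline*}
The initial value is at most $Cr^2$ by admissibility, and $\mathcal I\in L^\infty$ by (S1). The integral of the last term over $(0,t)$ is at most $Cr(1+P(t))\esup_{(0,t)}\mathcal I^{1/2}$. Gronwall's and Young's inequalities, together with $V_{cr}\le CV_r$, finish the proof.
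\end{proof}

\section{Affine approximation and Estimate for $E(t)$}

To use Lemma \ref{l3} we must make $V$ small by choosing a better frame. We first separate from $v$ a part which is smooth in space. We write $\Cu v=\nabla v-(\nabla v)^\top$, and $\mathcal P$ denotes the Leray projection.

\begin{Lemma}\label{l4}
If the frame is admissible and $E(T)\le1$, then $v=b+\Psi$ on $(0,T)\times B_1$, where $\Dv\Psi=0$ and, for $t\le T$,
$$\int_0^t\|b\|_{L^2(B_1)}^2\le C(N(t)^2+r^2),\qquad\int_0^t\|\Psi\|_{C^2(B_{1/2})}^2\le C(V(t)+N(t)^2+r^2).$$
\end{Lemma}

\begin{proof}
In the variable $y$, the curl of (S2) reads
\begin{equation}\label{vort}
(r^2\partial_t-\Delta)\Cu U=\Cu\Dv(\tilde S-r^2U\otimes U).
\end{equation}
The initial value in $B_1$ is $\Cu f_0$, where $f_0=\one_{B_1}(u_0-u_0(\gamma(0)))/r$ satisfies $|f_0|\le K$. Put $f_1=\one_{B_1}\tilde S$ and $f_2=\one_{B_1}U\otimes U$, and solve on $\R^d$
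$$(r^2\partial_t-\Delta)b=\mathcal P\Dv(f_1-r^2f_2),\qquad b(0)=\mathcal Pf_0 .$$
For each frequency $\zeta$, Duhamel's formula and Young's inequality in time give
$$\|\hat b(\zeta)\|_{L^2(0,t)}\le\frac{Cr}{|\zeta|}|\hat f_0(\zeta)|+\frac C{|\zeta|}\|\hat f_1(\zeta)\|_{L^2(0,t)}+Cr\|\hat f_2(\zeta)\|_{L^1(0,t)}.$$
For $|\zeta|\ge1$ we use Plancherel's theorem and Minkowski's inequality. For $|\zeta|\le1$ we use $|\hat f_i|\le\|f_i\|_{L^1}$ and integrate in $\zeta$, which bounds that part of $b$ in $L^2_tL^\infty_y$. We have $\|f_1\|_{H^{-1}}+\|f_1\|_{L^1}\le C\|\varrho\|_*$ and $\|f_2\|_{L^1_tL^2_y}\le C(K^2+P(T))\le C$. The estimate for $b$ follows.

The field $\Psi=v-b$ is divergence free in $B_1$, and $\Delta\Psi=\Dv\Cu(U-b)$. By \eqref{vort}, $\Delta\Psi$ solves $(r^2\partial_t-\Delta)\Delta\Psi=0$ in $B_1$ with zero initial value. Extend $\Psi$ by zero to $t<0$. The interior estimate for the heat equation, on the time scale $r^2$, gives
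$$\|\Delta\Psi(s)\|_{C^1(B_{3/4})}^2\le Cr^{-2}\int_{s-r^2}^s\|\Delta\Psi\|_{H^{-2}(B_1)}^2\le Cr^{-2}\int_{s-r^2}^s\|\Psi\|_{L^2(B_1)}^2 .$$
Integrate over $s\in(0,t)$ and use $\|\Psi\|_{C^2(B_{1/2})}\le C\|\Psi\|_{L^2(B_1)}+C\|\Delta\Psi\|_{C^1(B_{3/4})}$.
\end{proof}

In the next lemma, primes mark quantities attached to a second frame.

\begin{Lemma}\label{l5}
There are $\theta\in(0,\frac14]$, $\varepsilon_1>0$ and $C_1$ with the following property. Let $(\gamma,M)$ be admissible at radius $r$, with
$$\|M\|_{L^2}\le K-1,\qquad(E_r(T)+r^2)(1+Q_r)^3\le\varepsilon_1 .$$
Let $t_0\in[0,T]$ and $x_0\in B_{cr/2}(\gamma(t_0))$. Then there is a frame $(\gamma',M')$, admissible at radius $\theta r$, such that
$$\gamma'(t_0)=x_0,\qquad B_{\theta r}(\gamma'(t))\subset B_r(\gamma(t)),\qquad\|M'-M\|_{L^2}^2\le C_1(E_r(T)+r^2),$$
and for all $t\le T$
\begin{equation}\label{decay}
E'_{c\theta r}(t)+Y'_{\theta r}(t)\le\tfrac14E_r(t)+C_1\int_0^tE_r(s)\,ds+C_1r^2 .
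\end{equation}
\end{Lemma}

\begin{proof}
Put $\tilde E=E_r+r^2$ and $\Theta(t)=\int_0^t\tilde E+\tilde E(t)^{5/3}$. Constants which depend on $\theta$ are written $C_\theta$. By \eqref{N} and the smallness assumption, $N_r^2\le C\Theta\le C\tilde E$. Lemma \ref{l4} then gives $\int_0^t\|\Psi\|_{C^2(B_{1/2})}^2\le C\tilde E(t)$.

{\bf Step One: the new frame.} Solve, forward and backward in time,
$$\dot y_*=My_*+\Psi(t,y_*),\qquad y_*(t_0)=(x_0-\gamma(t_0))/r .$$
While $|y_*|\le\frac14$, we have $|y_*|\le e^{K\sqrt T}(\frac c2+C\varepsilon_1^{1/2})$. This is less than $\frac14$ for small $\varepsilon_1$, so $y_*$ exists on $[0,T]$. Define
$$\gamma'=\gamma+ry_*,\qquad M'=M+\nabla\Psi(t,y_*).$$
Then $M'$ is trace free and $\int_0^t|M'-M|^2\le C\tilde E(t)\le1$. The inclusion of the balls is clear, so the new frame is admissible. Gronwall's inequality for \eqref{ode} gives $|\bar z'(t)-\bar z(t)|^2\le C\tilde E(t)$.

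{\bf Step Two: the new excess.} At radius $\theta r$ the new velocity fluctuation is
$$v'(y)=\theta^{-1}\big[b(y_*+\theta y)+\Psi(y_*+\theta y)-\Psi(y_*)-\theta\nabla\Psi(y_*)y\big].$$
Taylor's formula and Lemma \ref{l4} yield
$$V'_{\theta r}\le C\theta^2\tilde E+C_\theta(\Theta+r^2).$$
Since $\eta(z|\bar z')\le2\eta(z|\bar z)+2|\bar z-\bar z'|^2$, we also have $P'_{\theta r}\le E'_{\theta r}\le C_\theta\tilde E$. By \eqref{Q}, $E'_{\theta r}(T)(1+Q'_{\theta r})^3\le1$ once $\varepsilon_1$ is small in terms of $\theta$. Then \eqref{N} gives $(N'_{\theta r})^2\le C_\theta\Theta$. Applying Lemma \ref{l3} to the new frame, we obtain
$$E'_{c\theta r}+Y'_{\theta r}\le C\theta^2\tilde E+C_\theta\big(\Theta+r^2+(\tilde E\Theta)^{1/2}\big)\le\big(C\theta^2+\tfrac1{12}\big)\tilde E+C_\theta(\Theta+r^2).$$
Choose $\theta$ with $C\theta^2\le\frac1{12}$, and then $\varepsilon_1$ so small that also $C_\theta\varepsilon_1^{2/3}\le\frac1{12}$. This gives \eqref{decay}.
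\end{proof}

\section{Pointwise bounds for $z$ and $u$}

We first iterate Lemma \ref{l5} to obtain H\"older continuity in a tube. We then propagate the higher regularity of the data.

\begin{Lemma}\label{l6}
There are $\varepsilon>0$ and $\sigma\in(0,1)$ with the following property. Suppose that $(\gamma,M)$ is admissible at radius $r$ and
\begin{equation}\label{small}
\|M\|_{L^2}\le K-2,\qquad(E_r(T)+r^2)(1+Q_r)^3\le\varepsilon .
\end{equation}
Then, a.e.\ in the tube of radius $cr/4$ about $\gamma$, the $z$-marginal of the measure is a Dirac mass at a point $z(t,x)\in Z_{L/2}$. Both $u$ and $z$ belong to $L^\infty_tC^\sigma_x$ in this tube.
\end{Lemma}

\begin{proof}
{\bf Step One: iteration.} Fix $t_0$ and $x_0\in B_{cr/2}(\gamma(t_0))$, and put $r_k=(c\theta)^kr$. Apply Lemma \ref{l5} repeatedly with the same $(t_0,x_0)$. As long as its hypotheses persist, we obtain frames $(\gamma_k,M_k)$ with $\gamma_k(t_0)=x_0$ for $k\ge1$. Let $E_k$ and $Q_k$ refer to the $k$th frame at radius $r_k$. By \eqref{decay}, the numbers $e_k=\sup_te^{-4C_1t}E_k(t)$ satisfy
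$$e_{k+1}\le\tfrac12e_k+C_14^{-k}r^2 .$$
Hence
\begin{equation}\label{geom}
E_k(T)+r_k^2\le C2^{-k}(E_r(T)+r^2).
\end{equation}
It follows that $\|M_k-M\|_{L^2}\le C\varepsilon^{1/2}$. By \eqref{Q}, $1+Q_k\le(1+Q_r)(1+Ck)$. Since $2^{-k}(1+Ck)^3$ is bounded, the hypotheses of Lemma \ref{l5} persist for all $k$ if $\varepsilon$ is small.

{\bf Step Two: continuity of $z$.} The function $\av{\eta(\cdot|\bar z)}$ is a polynomial in $\bar z$ whose coefficients are fixed elements of $L^\infty_tL^1_x$. Let $t_0$ be a Lebesgue time for these coefficients and for $u\in L^\infty_tL^2_x$. At such a time, the essential suprema in $E$ and $Y$ bound the actual values, for every frame.

Put $\hat z=\av{g(W)z}$. By \eqref{eta}, $|g(W)z-\bar z|^2\le C\eta$. So \eqref{geom} gives
$$\fint_{B_{r_k}(x_0)}\Big(|\hat z-\bar z_k|^2+\av{\eta(\cdot|\bar z_k)}\Big)(t_0,x)\,dx\le C2^{-k}$$
for all $k\ge1$ and all $x_0\in B_{cr/2}(\gamma(t_0))$. Define $\sigma$ by $(c\theta)^{2\sigma}=\frac12$. By Campanato's criterion, $\hat z(t_0)$ lies in $C^\sigma(B_{cr/4}(\gamma(t_0)))$, uniformly in $t_0$, and $\bar z_k(t_0)\to\hat z(t_0,x_0)$. In particular $\hat z\in Z_{L/2}$. At a Lebesgue point $x_0$ of the coefficients, letting $k\to\infty$ gives $\av{\eta(\cdot|\hat z)}=0$. Thus the marginal is the Dirac mass at $\hat z$.

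{\bf Step Three: continuity of $u$.} Let $h_k=\phi_{\theta r_k}*u(t_0)$. The bound for $Y'$ in \eqref{decay} gives $\fint_{B_{r_{k+1}}(x_0)}|u(t_0)-h_k|^2\le C2^{-k}$ for all the above $x_0$. Moreover,
$$h_{k+1}-h_k=\phi_{\theta r_{k+1}}*(u-h_k)-\phi_{\theta r_k}*(u-h_{k+1}).$$
Covering the supports of the mollifiers by boundedly many such balls, we find
$$|h_{k+1}-h_k|+r_k|\nabla(h_{k+1}-h_k)|\le C2^{-k/2}\quad\text{on }B_{cr/4}(\gamma(t_0))$$
whenever $r_k\le cr/8$. Each fixed $h_k$ is bounded in $C^1$ by (S1). Summing in $k$ shows that $u(t_0)\in C^\sigma$, uniformly in $t_0$.
\end{proof}

In the next lemma constants may depend on the solution. We write $C^s=B^s_{\infty,\infty}$, and $\Delta_j,S_j$ are the Littlewood--Paley operators. We use two standard consequences of Bony's decomposition and paralinearization theorem \cite[Chapter 2]{BCD}. If $0<\delta<\min(s,1)$, $G$ is smooth, $f\in C^s$ and $w\in C^{s+1}$, then in $L^\infty$
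\begin{gather}
\Delta_jG(f)=G'(f)\Delta_jf+O(2^{-j(s+\delta)}),\label{bony1}\\
[w\cdot\nabla,\Delta_j]f=\sum_{|k-j|\le4}[S_{k-1}w\cdot\nabla,\Delta_j]\Delta_kf+O(2^{-j(s+\delta)}).\label{bony2}
\end{gather}

\begin{Lemma}\label{l7}
In the setting of Lemma \ref{l6}, suppose that $\dot\gamma=u(t,\gamma)$ a.e.\ and that the data are $C^\infty$ on $B_r(\gamma(0))$. Then $(t,\gamma(t))$ is a regular point for every $t\in[0,T]$.
\end{Lemma}

\begin{proof}
Let $\mathcal U\subset[0,T]\times\T^d$ be the tube of radius $\rho=cr/4$. By Lemma \ref{l6} and (S3), the pair $(u,z)$ solves \eqref{e1} in $\mathcal U$ in the sense of distributions. We modify $\tau,\Lambda,R$ away from $Z_{L/2}$ so that they are smooth and compactly supported on $\R^m$.

{\bf Step One: the velocity gains one derivative.} Let $\mathcal V\subset\mathcal U$ be relatively open, and suppose that $u,z\in L^\infty_tC^s_x$ locally in $\mathcal V$. For a compact $\mathcal K\subset\mathcal V$, take $\zeta\in C_c^\infty(\mathcal V)$ equal to $1$ near $\mathcal K$. Put $\tilde u=\zeta u$, $\tilde z=\zeta z$, and
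\begin{equation}\label{u1}
u^1(t)=e^{t\Delta}\mathcal P(\zeta(0)u_0)+\int_0^te^{(t-t')\Delta}\mathcal P\Dv\big(\tau(\tilde z)-\tilde u\otimes\tilde u\big)dt' .
\end{equation}
Then $u^1\in L^\infty_tC^{s+1}_x$. The bounded field $u-u^1$ is divergence free, and near $\mathcal K$ its curl solves the heat equation with zero initial value. The interior estimates used in Lemma \ref{l4} show that all its spatial derivatives are bounded near $\mathcal K$. Hence $u\in L^\infty_tC^{s+1}_x$ locally in $\mathcal V$.

In particular, $u$ has a spatial Lipschitz constant $\ell$ in the tube of radius $\rho/2$, and $\gamma$ is Lipschitz. From now on we take
$$\mathcal V=\{(t,x):|x-\gamma(t)|<\tfrac12\rho e^{-\ell t}\}.$$

{\bf Step Two: the internal variable gains $\delta=\sigma/2$ derivatives.} Suppose that $u,z\in L^\infty_tC^s_x$ locally in $\mathcal V$, with $s\ge\sigma$. For small $\kappa>0$ let
$$\chi=\big(\tfrac12\rho e^{-\ell t}-|x-\gamma(t)|-\kappa\big)_+,\qquad\mathcal K=\operatorname{supp}\chi .$$
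By Step One, $\tilde u\in L^\infty_tC^{s+1}_x$. The weight $\chi$ is Lipschitz in $(t,x)$ and does not increase along trajectories of $\tilde u$. Set $A_j(t)=\|\chi\Delta_j\tilde z\|_{L^\infty((0,t)\times\T^d)}$.

At frequency $2^j$, the operator $\nabla e^{t\Delta}\mathcal P\Dv$ has a space-time kernel with $L^1$ norm $O(1)$ and first moment $O(2^{-j})$. So moving $\chi$ through this kernel in \eqref{u1} costs $O(2^{-j(s+1)})$. The initial term and $\tilde u\otimes\tilde u$ contribute errors of the same size, and $\tilde u-u^1$ is smooth in $x$ near $\mathcal K$. Applying \eqref{bony1} to $\tau(\tilde z)$, we get
$$\chi|\Delta_j\nabla\tilde u|\le CA_j(t)+C2^{-j(s+\delta)}.$$
By \eqref{bony1} again, the same bound holds for $\chi|\Delta_j\A(\tilde z,\nabla\tilde u)|$.

Take $w=\tilde u$ and $f=\tilde z$ in \eqref{bony2}. Each commutator in the sum is bounded pointwise by the convolution of $|\Delta_k\tilde z|$ with a kernel of mass $O(1)$ and first moment $O(2^{-j})$. Therefore
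$$\chi\big|[\tilde u\cdot\nabla,\Delta_j]\tilde z\big|\le C\sum_{|k-j|\le4}A_k(t)+C2^{-j(s+\delta)}.$$
Finally, $\partial_t\tilde z+\tilde u\cdot\nabla\tilde z-\A(\tilde z,\nabla\tilde u)$ belongs to $L^\infty_tC^{-1}_x$ and vanishes near $\mathcal K$. Its $j$th block is thus $O(2^{-nj})$ on $\mathcal K$ for every $n$.

We integrate the equation for $\Delta_j\tilde z$ along trajectories. As $\tilde z(0)$ is smooth, this gives
$$A_j(t)\le C2^{-j(s+\delta)}+C\sum_{|k-j|\le4}\int_0^tA_k(t')\,dt' .$$
For each $n$, the quantity $\sup_j2^{js+\delta\min(j,n)}A_j(t)$ is finite. Gronwall's inequality bounds it independently of $n$. Hence $A_j(T)\le C2^{-j(s+\delta)}$. Since $\kappa$ is arbitrary, $z\in L^\infty_tC^{s+\delta}_x$ locally in $\mathcal V$. Neither $\delta$ nor $\mathcal V$ depends on $s$, so the lemma follows by induction.
\end{proof}

\section{Proof of Theorems \ref{mt} and \ref{mt2}}

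It remains to find tubes in which the excess is small, and to construct a generalized solution.

\begin{Lemma}\label{l8}
Consider a generalized solution with data \eqref{IC}, in case I or II. Then its $z$-marginal is a Dirac mass almost everywhere. The resulting pair $(u,z)$ is a suitable weak solution and satisfies \eqref{concl}.
\end{Lemma}

\begin{proof}
We represent $u$ by the limit of its spatial averages wherever this limit exists. For a.e.\ $a$, the pair
$$\gamma(t)=X(t,a),\qquad M(t)=\nabla u(t,X(t,a))$$
is a frame with $\dot\gamma=u(t,\gamma)$. Since $X(t,\cdot)$ preserves measure and $u\in L^2_tH^1_x$,
\begin{multline}\label{P0}
\int_{\T^d}P_r(T)\,da=\int_{B_1}\int_0^T\!\!\int_{\T^d}\Big(\Big|\frac{u(x+ry)-u(x)}r-\nabla u(x)y\Big|^2\\
+|\nabla u(x+ry)-\nabla u(x)|^2\Big)dx\,dt\,dy\longrightarrow0
\end{multline}
as $r\to0$. In the same way, Jensen's inequality and \eqref{log} show that $\int Q_r\,da$ is bounded independently of $r$.

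Fix an integer $K\ge4$ and put $r_k=c^k/K$. Write $P_k=P_{r_k}(T)$, $Q_k=Q_{r_k}$, and
$$\alpha_k(a)=(1+Q_k)^{7/2}(1+P_k)^2(P_k^{1/2}+r_k^2).$$
H\"older's inequality and \eqref{P0} give $\int\alpha_k^{1/8}da\to0$. By Fatou's lemma, $\liminf_n\frac1n\sum_{k<n}\alpha_k^{1/8}=0$ for a.e.\ $a$. The inequality between the arithmetic and geometric means then gives
\begin{equation}\label{gm}
\liminf_{n\to\infty}(\alpha_0\cdots\alpha_{n-1})^{1/n}=0 .
\end{equation}

By \eqref{IC}, for a.e.\ $a$ there is an integer $K$ such that \eqref{gm} holds, $\|M\|_{L^2}\le K-2$, the frame is admissible at radius $1/K$, and the data are smooth on $B_{1/K}(a)$. Fix such $a$ and $K$, and put $e_k=(E_{r_k}(T)+r_k^2)(1+Q_k)^3$. By \eqref{N}, $N\le C(1+E)(1+Q)^{1/2}$. Lemma \ref{l3} and \eqref{Q} therefore give
$$e_{k+1}\le C\alpha_k(1+e_k).$$
Suppose that $e_k>\varepsilon$ for all $k$. Then
$$\varepsilon<e_n\le e_0\,C^n(1+1/\varepsilon)^n\alpha_0\cdots\alpha_{n-1}$$
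for all $n$, which contradicts \eqref{gm}. So \eqref{small} holds at some radius, and Lemmas \ref{l6} and \ref{l7} apply to the trajectory of $a$.

The neighborhoods given by these lemmas form a relatively open set which contains almost every trajectory. Each of its time slices has full measure, because $X(t,\cdot)$ preserves measure. Thus the $z$-marginal is a Dirac mass a.e. Since $\A$ is affine in $\xi$ and $\av{|\xi|^2}\ge|\nabla u|^2$, the pair $(u,z)$ satisfies (S1)--(S4).
\end{proof}

Lemma \ref{l8} proves Theorem \ref{mt2} and the regularity assertion of Theorem \ref{mt}. Together with the next lemma it also proves the existence assertion.

\begin{Lemma}\label{l9}
Under \textup{(H1)--(H3)} and \eqref{IC}, there is a global generalized solution.
\end{Lemma}

\begin{proof}
{\bf Step One: approximation.} Let $J$ be convolution with $\phi_{1/n}$. Consider
\begin{equation}\label{app}
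\begin{cases}
\partial_tu^n+Ju^n\cdot\nabla u^n-\Delta u^n+\nabla p^n=\Dv J\tau(z^n),\\
\partial_tz^n+Ju^n\cdot\nabla z^n=\A(z^n,\nabla Ju^n),\\
\Dv u^n=0 .
\end{cases}
\end{equation}
The initial velocity is $Ju_0$. The initial value $z_0^n$ equals $z_0$ where $W(z_0)\le n$, and equals a fixed point of $Z$ elsewhere.

Given a divergence-free $u^n\in C_tL^2_x$, we solve the second equation along the flow $X^n$ of $Ju^n$. As for \eqref{ode}, the solution stays in a compact subset of $Z$. The formula
$$J\tau(z^n)(t,x)=\int\phi_{1/n}(x-X^n(t,a))\,\tau\big(z^n(t,X^n(t,a))\big)\,da$$
shows that the force at time $t$ is a locally Lipschitz function of $u^n|_{[0,t]}$, with values in any $C^k$. The contraction principle gives a local solution, with $u^n$ smooth in $x$. This solution satisfies \eqref{energy}, so it is global.

Fix $T$. By \eqref{energy}, $u^n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, $W(z^n)$ in $L^\infty_tL^1_x$, and $\D(z^n)$ in $L^1_{t,x}$. Lemma \ref{l1}(i) and (H3) give
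\begin{equation}\label{tail}
\sup_n\int_0^T\big\|\big((|\tau|+W)\one_{W>\lambda}\big)(z^n)\big\|_*^2\,dt\to0\qquad\text{as }\lambda\to\infty .
\end{equation}

{\bf Step Two: compactness.} By the Aubin--Lions lemma, interpolation and a diagonal argument in $T$, a subsequence of $u^n$ converges strongly in $L^3_{t,x}$ to a field $u$, and so does $Ju^n$. By (H1), we may assume that $(z^n,\nabla Ju^n)$ generates a Young measure of probability measures on $Z\times\M$. Then $\av\xi=\nabla u$. Lower semicontinuity and Lemma \ref{l1} give $\av{|\xi|^2}\in L^1_{t,x}$, (S1), and \eqref{tail} for the limit.

Suppose that $\psi^n$ is bounded in $L^2_tH^1_x$ and converges to $\psi$ in $L^2_{t,x}$. Then
\begin{equation}\label{ws}
\iint\tau(z^n)\psi^n\to\iint\av\tau\psi,\qquad\iint W(z^n)\psi^n\to\iint\av W\psi .
\end{equation}
Indeed, this is clear for continuous, compactly supported truncations of $\tau$ and $W$, and \eqref{tail} controls the remainders uniformly. In particular (S2) holds. Condition (S3) holds because $\beta'(z^n)\A(z^n,\nabla Ju^n)$ is bounded in $L^2_{t,x}$.

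{\bf Step Three: the local energy inequality.} For a test function $\psi\ge0$, system \eqref{app} gives
\begin{multline*}
\iint\big(|\nabla u^n|^2+(\D-C_0W)(z^n)\big)\psi=\int\big(\tfrac12|Ju_0|^2+W(z^n_0)\big)\psi(0)\\
+\iint\Big[\big(\tfrac12|u^n|^2+W(z^n)\big)(\partial_t\psi+Ju^n\cdot\nabla\psi)\\
+\tfrac12|u^n|^2\Delta\psi+p^nu^n\cdot\nabla\psi-\tau(z^n):G^n\Big],
\end{multline*}
where
$$G^n=\nabla J(\psi u^n)-\psi\nabla Ju^n=J(u^n\otimes\nabla\psi)+[J,\psi]\nabla u^n .$$
The commutator $[J,\psi]$ has norm $O(1/n)$ on $L^2$ and norm $O(1)$ from $L^2$ to $H^1$. So $G^n$ is bounded in $L^2_tH^1_x$ and converges to $u\otimes\nabla\psi$ in $L^2_{t,x}$.

The elastic part of the pressure term is $\iint\tau(z^n):J\nabla^2\Delta^{-1}(u^n\cdot\nabla\psi)$. The inertial part of $p^n$ converges in $L^{3/2}_{t,x}$. Thus \eqref{ws} and the strong convergence of $u^n$ identify the limit of the right side, and that of the term with $C_0W$.

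Finally, Jensen's inequality gives $\iint\psi|\nabla Ju^n|^2\le\iint(J\psi)|\nabla u^n|^2$, and $J\psi\to\psi$ uniformly. Hence
$$\iint\av{|\xi|^2+\D}\psi\le\liminf_{n\to\infty}\iint\big(|\nabla u^n|^2+\D(z^n)\big)\psi .$$
This proves (S4) and completes the proof of Theorem \ref{mt}.
\end{proof}

\end{document}
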